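\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\B}{\mathrm B}
\newcommand{\K}{\mathrm K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\pt}{\star}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Susp}{Susp}

\title{Delooping aspherical presentations without truncation\\ in homotopy type theory}
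\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In homotopy type theory, a presented group has a delooping given by a higher inductive type with one point, one loop per generator, one 2-cell per relation, and a groupoid truncation. The last constructor is recursive and restricts elimination to groupoids. We determine when it can be omitted. Suppose that the presentation has subcountably many relations, involving subcountably many generators. We show that the untruncated type is a delooping if and only if its second homotopy group vanishes, if and only if the matrix of Fox derivatives is injective. The proof uses neither choice, nor decidable equality, nor Whitehead's principle, and it extends to dimension two a theorem of W\"arn on free groups. For presentations of arbitrary size, we prove that the same equivalence holds in every Grothendieck $\infty$-topos. Finally, we show that dimension two is optimal: some $\infty$-topos contains a three-dimensional complex, with subcountably many cells, which has trivial homotopy groups and is not contractible.
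\end{abstract}

\section*{Introduction}
In homotopy type theory~\cite{hott}, types behave as spaces, and a group~$G$ can be handled through its \emph{delooping}: the pointed connected groupoid $\B G$ whose loop space is~$G$. A map from $\B G$ to the universe is a coherent action of~$G$ on a type. How easily such maps can be defined depends on the description of $\B G$ at our disposal, and we look here for descriptions which consist of cells only.

\paragraph{Deloopings of presented groups}
Licata and Finster~\cite{lf} constructed $\B G$ as a higher inductive type from the multiplication table of~$G$. Champin, Mimram and Oleon~\cite[Section~5]{cmo} proved that any presentation $P=\pres XR$ of~$G$ can be used instead. Their type $\B P$ has the constructors
\[
\begin{array}{l@{\ :\ }l}
\pt&\B P\\
\mathsf{gen}&X\to(\pt=\pt)\\
\mathsf{rel}&(r:R)\to\mathsf{gen}^*(u_r)=\mathsf{gen}^*(v_r)\\
\mathsf{trunc}&\mathsf{isGroupoid}(\B P)
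\end{array}
\]
where the two sides $u_r,v_r$ of a relation belong to the free group~$X^*$. As they do, we write $\B_2P$ for the type generated by the first three constructors. Because of the fourth one, the induction principle of $\B P$ only applies to groupoids, so that it cannot be used to define an action on a sphere, for instance. This limitation is emphasized in~\cite{hypercubical}.

\paragraph{Removing the truncation}
Classically, $\B_2P$ is a delooping as soon as $\pi_2(\B_2P)$ vanishes, by the theorems of Hurewicz and Whitehead. This argument is not available in type theory. Whitehead's principle is not provable, and the cells of the universal cover are indexed by sets which need not have decidable equality or satisfy choice. Even the case with no relation remained open for a long time. Kraus and von Raumer~\cite{kvr} controlled the second homotopy group in that case by rewriting, and W\"arn~\cite{warn} settled it by describing the path spaces of pushouts. His theorem also covers complexes assembled from groupoids along maps which are injective on fundamental groups, and it was used in this way for the Higman group in~\cite{bjr}. To our knowledge, no criterion applying to a general presentation has been given.

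\paragraph{Aspherical presentations}
We show that the classical criterion is valid (Theorem~\ref{main-presentation}). Suppose that $R$ is subcountable and that the relations involve subcountably many generators. Then the constructor $\mathsf{trunc}$ is redundant if and only if $\pi_2(\B_2P)=0$, if and only if the Fox Jacobian $\Z[G\times R]\to\Z[G\times X]$ is injective. The hypothesis covers all finite presentations, whether or not their word problem is decidable, as well as free groups on arbitrary sets. We deduce the result from a statement on two-dimensional complexes (Theorem~\ref{main-complex}), which also applies to the 2-polygraphs of~\cite{kvr,cmo}.

\paragraph{Approximation by acyclic complexes}
The difficulty is to contract the universal cover without choosing infinitely many null-homotopies. Its finite subcomplexes are not known to be aspherical: this is a case of Whitehead's asphericity question, see~\cite{bm}. We use instead the fact that a pointed map from a finite \emph{acyclic} complex to a simply connected type has a \emph{unique} null-homotopy. This follows from the Eckmann--Hilton argument, in the way used in~\cite{bjr} for a complex of Hatcher. We produce enough acyclic complexes with three classical tools: Stallings' folds~\cite{stallings}, Adams' lemma on infinite cyclic covers~\cite{adams}, and Howie's towers~\cite{howie}. The new step is to assemble these complexes into an approximation of the universal cover (Proposition~\ref{approximation}). Undecidable equalities between cells are dealt with there by an induction on closed modalities.

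\paragraph{Arbitrary presentations and dimension three}
The approximation exists for arbitrary sets of cells, and countability only serves to pass to its colimit. We can perform this last step in any Grothendieck $\infty$-topos, hypercomplete or not, so that the criterion holds there for all presentations (Theorem~\ref{main-topos}). We have not obtained a proof of this unrestricted statement inside type theory. On the other hand, the restriction on the dimension is necessary: the criterion fails for three-dimensional complexes, even subcountable ones (Theorem~\ref{counterexample}).

\paragraph{Plan of the paper}
Section~\ref{sec:hott} collects the type-theoretic tools and Section~\ref{sec:complexes} introduces complexes. We study finite complexes in Section~\ref{sec:finite} and construct the approximation in Section~\ref{sec:approx}. The criterion is proved in Section~\ref{sec:main} and extended to arbitrary presentations in $\infty$-toposes in Section~\ref{sec:topos}. Section~\ref{sec:three} contains the counterexample, and Section~\ref{sec:future} the remaining questions.

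\section{Homotopy type theory}
\label{sec:hott}
Up to the end of Section~\ref{sec:main}, we work in the type theory of~\cite{hott}, with univalence, pushouts and truncations, and with no further axiom. Existence and disjunction are always truncated. When proving a proposition, we freely make finitely many choices.

\paragraph{Sets}
A \emph{finite} set is a set of the form $\{0,\dots,n-1\}$. A \emph{subset} is a family of propositions, not necessarily decidable. A set is \emph{subfinite} (resp.\ \emph{subcountable}) when there exists a surjection onto it from a subset of a finite set (resp.\ of~$\N$). Subcountable sets are closed under subsets, quotients, finite sums, finite products and lists.

For $k=\Z$ or $k=\Fp$, we write $k[A]$ for the free $k$-module on a set~$A$. An equality in such a module is derived from finitely many equalities between generators, whence the following property.
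\begin{itemize}
\item[(F)] Let $h:A\to A'$ be a map of sets with $A$ finite, and let $z:k[A]$ satisfy $h(z)=0$. Then $h$ factors through a surjection onto a finite set $A''$ such that $z$ vanishes in $k[A'']$.
\end{itemize}
In particular, $k[-]$ preserves injections.

\paragraph{Colimits}
A sequential colimit of sets is a set~\cite{sdr}. For pushouts we have the following result, where a map is \emph{0-truncated} when its fibers are sets.

\begin{theorem}[W\"arn~\cite{warn}]
\label{warn}
Let $D$ be the pushout of two 0-truncated maps $B\leftarrow A\to C$, where $B$ and $C$ are groupoids. Then $D$ is a groupoid, and the maps $B\to D$ and $C\to D$ are 0-truncated.
\end{theorem}

\paragraph{Trivial types}
Given a type~$Y$, we say that a type~$A$ is \emph{$Y$-trivial} when the map $Y\to(A\to Y)$ forming constant functions is an equivalence. This is a proposition. A sequential colimit of $Y$-trivial types is $Y$-trivial. If $A$ is $A$-trivial, then its identity is constant and $A$ is contractible.

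\paragraph{Closed modalities}
Let $\phi$ be a proposition. The join $\phi*A$ is the pushout of $\phi\leftarrow\phi\times A\to A$. The operation $\phi*{-}$ is a left exact modality~\cite{rss}, and in particular it preserves sets. We call \emph{$\phi$-equivalence} a map which it inverts. By left exactness, these are the maps whose fibers~$F$ all have $\phi*F$ contractible. They are stable under products with a fixed type, and a map of spans consisting of $\phi$-equivalences induces a $\phi$-equivalence between the pushouts.

\begin{lemma}
\label{phi-sets}
Let $g:A\to B$ be a map of sets. Suppose that, for every $b:B$, either $\phi$ holds or $b$ is in the image of~$g$, and that $g(a)=g(a')$ implies $\phi\vee(a=a')$. Then $g$ is a $\phi$-equivalence.
\end{lemma}
\begin{proof}
Let $F$ be a fiber of~$g$. The type $\phi*F$ is a set, and it is contractible when $\phi$ holds. We may thus suppose given $x:F$. It is enough to join $x$ to the points coming from~$\phi$, which is immediate, and to the points $y:F$, for which we have $\phi\vee(x=y)$.
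\end{proof}

\begin{lemma}
\label{gluing}
Let $g:A\to B$ be a $\phi$-equivalence. If $A$ is $Y$-trivial and $\phi$ implies that $B$ is $Y$-trivial, then $B$ is $Y$-trivial.
\end{lemma}
\begin{proof}
Consider the map from the pushout of $A\leftarrow\phi\times A\to\phi\times B$ to~$B$. By flattening, its fibers are the types $\phi*F$ with $F$ a fiber of~$g$, so that it is an equivalence. The restriction $(B\to Y)\to(A\to Y)$ is therefore a pullback of $(\phi\times B\to Y)\to(\phi\times A\to Y)$. The latter map is an equivalence, since $A$ and $B$ are both $Y$-trivial when $\phi$ holds.
\end{proof}

\section{Complexes}
\label{sec:complexes}
We need a notion of two-dimensional complex which includes presentations and is stable under coverings.

\paragraph{Graphs}
A \emph{graph} consists of sets $K_0$ and $K_1$ of vertices and edges, with maps $s,t:K_1\to K_0$. Their coequalizer $|K|_1$ is a groupoid by Theorem~\ref{warn}. A \emph{word} is a composable list of edges and inverses of edges. By the van Kampen theorem~\cite[Section~8.7]{hott}, paths between vertices in $|K|_1$ are words modulo the cancellation of $ee^{-1}$ and~$e^{-1}e$. Cancellation is confluent, even without decidable equality~\cite{mrr,kvr}. Hence a closed word represents $\refl$ exactly when there exists a sequence of cancellations reducing it to the empty word. It follows that the inclusion of a subgraph is injective on paths, and that each path in a finite graph has a unique reduced word.

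\begin{definition}
A \emph{complex}~$K$ is a graph together with a set $K_2$ of faces and, for each face~$f$, a vertex $b(f)$ and a loop $\omega(f)$ at $b(f)$ in~$|K|_1$. Its \emph{realization} is the pushout
\[
|K|\quad\equiv\quad|K|_1\sqcup_{K_2\times S^1}K_2
\]
which attaches a disc along each $\omega(f)$. A \emph{morphism} consists of maps on vertices, edges and faces which commute with $s$, $t$, $b$ and~$\omega$.
\end{definition}

Vertices, edges and faces are called \emph{cells}. A complex is finite, or subcountable, when its three sets of cells are. The colimit of a filtered diagram of complexes is computed in sets on each kind of cells. Realization preserves sequential colimits, because these are also colimits of types and colimits commute with each other. By van Kampen again, the fundamental group of $|K|$ is the quotient of that of $|K|_1$ by the conjugates of the loops~$\omega(f)$.

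Counting edges with signs in $\omega(f)$ gives a chain complex
\[
\Z[K_2]\xrightarrow{\ d\ }\Z[K_1]\xrightarrow{\ d\ }\Z[K_0].
\]
We write $H_1(K)$ and $H_2(K)$ for its homology groups. Thus $H_2(K)=0$ means that the first map is injective.

\begin{example}
A presentation $P=\pres XR$ gives a complex with one vertex, edges~$X$, faces~$R$ and $\omega(r)=u_rv_r^{-1}$. Its realization is~$\B_2P$. In the same way, the type generated by a 2-polygraph~\cite[Section~6]{cmo} is the realization of a complex.
\end{example}

\paragraph{Universal covers}
Given a vertex $v$ of~$K$, consider the family of sets $c(x)\equiv\|v=x\|_0$ over~$|K|$. The \emph{universal cover} $\tilde K_v$ has as cells the pairs $(u,p)$, $(e,p)$ and $(f,p)$, where $u$, $e$, $f$ are a vertex, an edge and a face of~$K$, and $p$ belongs respectively to $c(u)$, $c(s(e))$ and $c(b(f))$. The loop $\omega(f,p)$ is the lift of~$\omega(f)$ starting at~$p$. By the flattening lemma, $|\tilde K_v|$ is the total space of~$c$, that is, the fiber at~$v$ of $|K|\to\|\,|K|\,\|_1$. It is therefore simply connected, with second homotopy group $\pi_2(|K|,v)$. Moreover, $|K|$ is a groupoid if and only if all the types $|\tilde K_v|$ are contractible. Since $c(u)$ is a quotient of a set of words, $\tilde K_v$ is subcountable when $K$ is.

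For a presentation of a group~$G$, this is the Cayley complex of~\cite[Section~7]{cmo}. Its upper boundary map is the \emph{Fox Jacobian}
\begin{equation}
\label{fox}
d:\Z[G\times R]\to\Z[G\times X],\qquad d(g,r)=g\cdot(\partial u_r-\partial v_r),
\end{equation}
where $\partial:X^*\to\Z[G\times X]$ is determined by $\partial x=(1,x)$ and $\partial(uv)=\partial u+u\cdot\partial v$.

\begin{lemma}
\label{hurewicz}
Let $C$ be a complex such that $|C|$ is simply connected and $\pi_2|C|=0$. Then $H_2(C)=0$.
\end{lemma}
\begin{proof}
Put $M=\Z[C_2]$. Consider the map $|C|\to\K(M,2)$ which is constant on~$|C|_1$ and sends the disc~$f$ to the element $f$ of $\Omega^2\K(M,2)=M$. The 2-truncation of $|C|$ is contractible, so this map is homotopic to the constant one. On the graph, the homotopy is a map
\[
\tau:|C|_1\to\Omega\K(M,2)=\K(M,1).
\]
Its extension to the discs says that $\tau$ sends $\omega(f)$ to~$f$, with a suitable sign convention. Here every loop group of $\K(M,1)$ is canonically identified with the abelian group~$M$.

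Let $z=\sum_in_if_i$ be a 2-cycle, and choose words for the loops $\omega(f_i)$. They give a finite disjoint union of polygons mapping to the graph of~$C$. By~(F), after identifying finitely many edges and their endpoints, we obtain a finite graph $\Gamma$ over~$C$ with closed words $w_i$, lying over $\omega(f_i)$, such that $\sum_in_iw_i=0$ in $\Z[\Gamma_1]$. For each vertex of~$\Gamma$, choose a path from its image under~$\tau$ to the base point. Each edge then determines an element of~$M$, and we get a homomorphism $\theta:\Z[\Gamma_1]\to M$ with $\theta(w_i)=f_i$. Hence $z=\theta(\sum_in_iw_i)=0$.
\end{proof}

\section{Finite complexes}
\label{sec:finite}
In this section and the next one, complexes have a base vertex and morphisms preserve it. We fix a complex~$C$, with arbitrary sets of cells, such that
\begin{equation}
\label{hyp}
|C|\text{ is simply connected}\qquad\text{and}\qquad H_2(C)=0.
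\end{equation}
A complex \emph{over}~$C$ is a complex equipped with a morphism to~$C$, always denoted by~$h$.

\paragraph{Quotients}
Finite complexes form a countable set with decidable equality, and their homology can be computed by Smith normal form. A \emph{quotient} of a finite complex~$K$ is a finite complex with a morphism from~$K$ which is surjective on cells. We identify it with the decidable equivalence relation that it induces on the cells of~$K$, and number its cells accordingly. When $K$ is over~$C$, a \emph{quotient over}~$C$ is one through which $h$ factors.

\begin{lemma}
\label{folding}
Let $K$ be a finite complex over~$C$.
\begin{enumerate}
\item Let $w$ be a closed word of~$K$ whose image is trivial in~$|C|_1$. There exists a quotient $K'$ over~$C$ such that $w$ is trivial in $|K'|_1$ and $\pi_1|K|\to\pi_1|K'|$ is surjective.
\item Given two cells of~$K$ with the same image in~$C$, there exists a quotient over~$C$ which identifies them.
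\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use folds~\cite{stallings}. Choose a sequence of cancellations reducing $h(w)$ to the empty word. The first one concerns adjacent letters $e$ and $e'^{-1}$ of~$w$, or $e^{-1}$ and~$e'$, with $h(e)=h(e')$. These edges share an endpoint. Identify them, as well as their other endpoints, cancel the two letters, and continue with the next cancellation. Each fold is surjective on fundamental groups. Indeed, a closed word of the quotient lifts after inserting, where needed, copies of the word formed by the two letters or of its inverse, and these have trivial image.

(2) Two vertices can simply be identified, and two edges can be identified along with their endpoints. For faces $f$ and~$f'$, first identify $b(f)$ and~$b(f')$, then apply (1) to $\omega(f)\omega(f')^{-1}$, and finally identify $f$ and~$f'$.
\end{proof}

\paragraph{Pieces}
A \emph{piece} is a finite connected complex $T$ over~$C$ with $H_1(T)=0$. It is \emph{acyclic} when moreover $H_2(T)=0$. Morphisms of pieces are morphisms over~$C$. The wedge of two pieces is a piece.

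\begin{lemma}
\label{pieces}
Every morphism from a finite complex $K$ to~$C$ factors through a piece.
\end{lemma}
\begin{proof}
For each vertex~$v$ of~$K$, choose a word in~$C$ from the base vertex to~$h(v)$, and attach to~$K$ an arc which spells it. If the word is empty, this means identifying $v$ with the base vertex. We may thus suppose that $K$ is connected. Let $\gamma_1,\dots,\gamma_m$ be closed words generating $\pi_1|K|$. We argue by induction on~$m$, and $K$ is a piece when $m=0$.

Since $|C|$ is simply connected, $h(\gamma_m)$ is equal in $|C|_1$ to a product $\prod_ip_i\,\omega(f_i)^{\pm1}p_i^{-1}$. For each~$i$, attach at the base vertex of~$K$ a new arc spelling~$p_i$. At its end, attach a new polygon spelling a word for~$\omega(f_i)$, filled by a face over~$f_i$. The fundamental group is unchanged. The product now lifts to a closed word~$\gamma$ which is trivial in this group, and $h(\gamma_m^{-1}\gamma)$ is trivial in~$|C|_1$. Applying Lemma~\ref{folding}(1) to $\gamma_m^{-1}\gamma$, we obtain a complex whose fundamental group is generated by $\gamma_1,\dots,\gamma_{m-1}$.
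\end{proof}

\paragraph{Split complexes}
A finite complex $K$ is \emph{split} when $d:\Fp[K_2]\to\Fp[K_1]$ is injective for every prime~$p$. By Smith normal form, either $K$ is split, or we can find a prime $p$ and a nonzero 2-cycle modulo~$p$. In the first case, $d:\Z[K_2]\to\Z[K_1]$ is injective with free cokernel. Subcomplexes of a split complex are split. This is the condition underlying Adams' theorem on acyclic covers~\cite{adams}, see also~\cite[Section~3]{bm}.

\begin{lemma}
\label{split}
Every finite complex $K$ over~$C$ has a split quotient over~$C$.
\end{lemma}
\begin{proof}
We use induction on the number of faces. If $K$ is not split, there are a prime~$p$ and a chain $z:\Z[K_2]$, not divisible by~$p$, such that $dz=py$ for some~$y$. The chain $y$ is a cycle, so by Lemma~\ref{pieces} we have $h(y)=dz'$ for some $z':\Z[C_2]$. Then $h(z)-pz'$ is a 2-cycle of~$C$, and it vanishes by~\eqref{hyp}. Thus $z$ is nonzero in $\Fp[K_2]$ and its image in $\Fp[C_2]$ is zero. By~(F), two distinct faces of~$K$ have the same image. Lemma~\ref{folding}(2) provides a quotient over~$C$ with fewer faces.
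\end{proof}

\paragraph{Towers}
The next lemma only involves finite data. Its proof is the tower argument of Howie~\cite{howie}, combined with the lemma of Adams~\cite{adams}.

\begin{lemma}
\label{tower}
Let $g:T\to K$ be a morphism of finite complexes, where $T$ is connected with $H_1(T)=0$ and $K$ is split. Then $g$ factors through a quotient $T'$ of~$T$ such that
\begin{enumerate}
\item $H_1(T')=H_2(T')=0$,
\item two morphisms from a connected complex to~$T'$ are equal as soon as their composites with $T'\to K$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $K$ by the image of~$g$, we suppose that $g$ is surjective on cells. We use induction on $\#T_0-\#K_0$. If $H_1(K)=0$, we take $T'=K$.

Otherwise, since the cokernel of $d:\Z[K_2]\to\Z[K_1]$ is free, there is a homomorphism $\alpha:\Z[K_1]\to\Z$ which vanishes on boundaries and does not vanish on all cycles. It defines a cover $K^\alpha$, whose cells are the pairs $(c,n)$ with $c$ a cell of~$K$ and $n:\Z$. The edge $(e,n)$ goes from $(s(e),n)$ to $(t(e),n+\alpha(e))$, and $\omega(f,n)$ is the lift of $\omega(f)$ at $(b(f),n)$. Since $T$ is connected and $H_1(T)=0$, there is a map $\beta:T_0\to\Z$, zero at the base vertex, with $\alpha(g(e))=\beta(t(e))-\beta(s(e))$ for every edge~$e$. It gives a lift of~$g$ to $K^\alpha$, whose image is a finite complex~$K'$.

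The complex $K'$ has more vertices than~$K$. Otherwise $\beta$ would factor through~$K_0$ and, as $g$ is surjective on edges, $\alpha$ would vanish on all cycles.

The complex $K'$ is also split. The chains of $K^\alpha$ modulo~$p$ are free modules over $\Fp[\xi,\xi^{-1}]$, where $\xi$ is the deck transformation, and setting $\xi=1$ gives back the chains of~$K$. A nonzero 2-cycle could be written $(\xi-1)^mz$ with $z$ nonzero at $\xi=1$. Then $z$ would be a cycle, and would give a nonzero 2-cycle of~$K$ modulo~$p$.

We conclude by applying the induction hypothesis to $T\to K'$. Property~(2) is preserved because a morphism from a connected complex has at most one lift to~$K^\alpha$ respecting base vertices.
\end{proof}

\begin{proposition}
\label{key}
Given two morphisms of pieces $a,a':S\to T$, there exists a quotient of~$T$ over~$C$ which is an acyclic piece and in which $a$ and $a'$ become equal. In particular, every piece has an acyclic quotient over~$C$.
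\end{proposition}
\begin{proof}
For each cell $c$ of~$S$, the cells $a(c)$ and $a'(c)$ have the same image in~$C$. By Lemmas~\ref{folding}(2) and~\ref{split}, there is a split quotient $K$ of~$T$ over~$C$ in which $a$ and $a'$ agree. Apply Lemma~\ref{tower} to $T\to K$.
\end{proof}

\section{Approximation by acyclic complexes}
\label{sec:approx}
We keep the complex~$C$ satisfying~\eqref{hyp}, and fix a simply connected type~$Y$. We call a complex $Y$-trivial when its realization is. Our aim is to write $C$ as a colimit of $Y$-trivial complexes, without making any choice.

\paragraph{Acyclic pieces}
We start with the finite case.

\begin{lemma}
\label{acyclic}
Every acyclic piece $T$ is $Y$-trivial.
\end{lemma}
\begin{proof}
Contracting a spanning tree, we identify $|T|$ with $\B_2\pres{x_1,\dots,x_m}{r_1,\dots,r_l}$. By acyclicity, $l=m$ and the matrix of exponent sums is invertible over~$\Z$. It suffices to show that, for every $y:Y$, the type of pointed maps from $|T|$ to $(Y,y)$ is contractible. This type is a fiber of the map
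\[
\rho:(\Omega Y)^m\to(\Omega Y)^m
\]
which evaluates the words~$r_i$. Since $\Omega Y$ is connected, $\rho$ is an equivalence as soon as $\Omega\rho$ is~\cite[Corollary~8.8.2]{hott}.

For a pointed type~$W$, consider the set of homotopy classes of pointed maps $W\to\Omega^2Y$. By the Eckmann--Hilton argument, the two compositions of $\Omega^2Y$ induce the same abelian group structure on it. Composition with $\Omega\rho$ thus acts on the $m$-th power of this group by the matrix of exponent sums, and is bijective. Taking $W=(\Omega^2Y)^m$, we find that $\Omega\rho$ has a homotopy inverse.
\end{proof}

\paragraph{Noetherian colimits}
We cannot in general decide whether a piece admits further quotients over~$C$. The following lemma allows us to reason as if we could. A poset with decidable order is \emph{Noetherian} when the relation $>$ is well-founded. Directed posets are inhabited.

\begin{lemma}
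\label{noetherian}
Let $\Lambda$ be a directed Noetherian poset with decidable order, and let $(T_\lambda)$ be a diagram of complexes indexed by~$\Lambda$. Suppose that for every $\lambda$ there exists $\mu\geq\lambda$ such that $T_\mu$ is $Y$-trivial. Then the colimit $Q$ of the diagram is $Y$-trivial.
\end{lemma}
\begin{proof}
We prove by well-founded induction on~$\lambda$ the proposition that $Q$ is $Y$-trivial, which does not depend on~$\lambda$. Let $\phi$ be the proposition that there exists $\mu>\lambda$. The induction hypothesis says that $\phi$ implies that $Q$ is $Y$-trivial. By assumption and decidability, either $\phi$ holds, and we are done, or $T_\lambda$ is $Y$-trivial, which we now suppose.

For every~$\mu$, comparing $\lambda$ with an upper bound of $\lambda$ and~$\mu$ shows that $\phi\vee(\mu\leq\lambda)$. Every cell of~$Q$ comes from some~$T_\mu$, so either $\phi$ holds or it comes from~$T_\lambda$. Two cells of $T_\lambda$ which are equal in~$Q$ are equal in some $T_\mu$ with $\mu\geq\lambda$, so either $\phi$ holds or they are equal. By Lemma~\ref{phi-sets}, $T_\lambda\to Q$ is a $\phi$-equivalence on each set of cells. Hence $|T_\lambda|\to|Q|$ is a $\phi$-equivalence, and Lemma~\ref{gluing} applies.
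\end{proof}

\paragraph{The approximation}
Let $J$ be the set of pieces. Given a subset $\sigma\subseteq J$, we say that a piece~$T$ is \emph{covered} by~$\sigma$ when each of its cells, other than the base vertex, is in the image of some morphism $S\to T$ with $S\in\sigma$. Let $\D_\sigma$ be the full subcategory of pieces covered by~$\sigma$. It contains the one-vertex piece, and it is closed under wedges and under those quotients which are pieces. By Proposition~\ref{key}, it is filtered. We define
\[
Q_\sigma\quad\equiv\quad\colim_{T\in\D_\sigma}T.
\]
This complex lies over~$C$ and depends functorially on~$\sigma$.

\begin{proposition}
\label{approximation}
The following properties hold.
\begin{enumerate}
\item The morphism $Q_J\to C$ is an isomorphism.
\item The functor $\sigma\mapsto Q_\sigma$ sends directed unions to colimits.
\item If $\sigma$ is subfinite, then $Q_\sigma$ is $Y$-trivial.
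\end{enumerate}
\end{proposition}
\begin{proof}
(1) Every cell of~$C$ comes from a finite complex, hence from a piece by Lemma~\ref{pieces}. Two cells of a piece with the same image in~$C$ are identified by a morphism to another piece, by Lemmas~\ref{folding}(2) and~\ref{pieces}.

(2) A piece covered by a directed union is covered by one of its members, since it has finitely many cells.

(3) Let $(S_i)_{i\in I}$ be an enumeration of~$\sigma$, where $I$ is a subset of $\{0,\dots,n-1\}$. A \emph{stage} is a pair $\lambda=(u,T_\lambda)$, where $u$ is a decidable subset of $\{0,\dots,n-1\}$ contained in~$I$, and $T_\lambda$ is a piece which is a quotient over~$C$ of the wedge $S_u=\bigvee_{i\in u}S_i$. We set $(u,T)\leq(u',T')$ when $u\subseteq u'$ and the composite $S_u\to S_{u'}\to T'$ factors through~$T$. This order is decidable, and the pieces $T_\lambda$ form a diagram in~$\D_\sigma$. There is a stage with $u$ empty. The poset $\Lambda$ of stages is Noetherian: going strictly up either enlarges~$u$, or keeps $u$ and decreases the number of cells.

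Let $\lambda=(u,T_\lambda)$ be a stage and let $U$ be in~$\D_\sigma$. Choose finitely many morphisms $q_k:S_{i_k}\to U$ which cover~$U$, and let $u'$ be obtained by adding the indices $i_k$ to~$u$. The piece $T_\lambda\vee U$ is covered by morphisms from the $S_i$ with $i\in u'$, possibly several for a given~$i$. Repeated use of Proposition~\ref{key} gives an acyclic quotient $T'$ of it in which the morphisms with the same index agree. Then $\mu=(u',T')$ is a stage such that
\begin{equation}
\label{cofinal}
\mu\geq\lambda,\qquad T_\mu\text{ is acyclic},\qquad\text{there is a morphism }U\to T_\mu.
\end{equation}
If $U=T_{\lambda'}$ and the $q_k$ are its structural morphisms, we also have $\mu\geq\lambda'$. Thus $\Lambda$ is directed, and Lemmas~\ref{acyclic} and~\ref{noetherian} show that $\colim_\lambda T_\lambda$ is $Y$-trivial.

It remains to see that $\colim_\lambda T_\lambda\to Q_\sigma$ is an isomorphism. It is surjective on cells by~\eqref{cofinal}. Suppose that two cells of $T_\lambda$ are identified by a morphism $T_\lambda\to U$ of~$\D_\sigma$, and take $\mu$ as in~\eqref{cofinal}. By Proposition~\ref{key}, the composite $T_\lambda\to U\to T_\mu$ and the transition morphism $T_\lambda\to T_\mu$ agree in a quotient of~$T_\mu$ which is a piece. This quotient is a stage above~$\lambda$ in which the two cells are equal.
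\end{proof}

\section{Delooping without truncation}
\label{sec:main}
We now prove the criterion, first for complexes and then for presentations.

\begin{theorem}
\label{main-complex}
For a subcountable complex~$K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $|K|$ is a groupoid,
\item[(ii)] $\pi_2(|K|,v)=0$ for every vertex~$v$,
\item[(iii)] $H_2(\tilde K_v)=0$ for every vertex~$v$.
\end{enumerate}
The implications $\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}$ hold for every complex.
\end{theorem}
\begin{proof}
The first implication is clear and the second one is Lemma~\ref{hurewicz}. Assume~(iii). The complex $C=\tilde K_v$ is subcountable and satisfies~\eqref{hyp}, and we have to show that $|C|$ is contractible.

A piece is determined by a finite complex and a list of cells of~$C$, so the set $J$ is subcountable. Take a surjection $I\to J$ with $I\subseteq\N$, and let $\sigma_n$ be the image of the elements of~$I$ smaller than~$n$. These subsets are subfinite, and their increasing union is~$J$. By Proposition~\ref{approximation} with $Y=|C|$, the type $|C|$ is the sequential colimit of the $|C|$-trivial types~$|Q_{\sigma_n}|$. It is thus $|C|$-trivial, and therefore contractible.
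\end{proof}

In particular, the type generated by a subcountable 2-polygraph coincides with the type it presents, in the terminology of~\cite{cmo}, exactly when its second homotopy groups vanish.

\paragraph{Presentations}
For presentations, no bound is needed on the generators which do not occur in relations. We say that $\pres XR$ is \emph{subcountably related} when $R$ is subcountable and there exists a subcountable subset $X_0\subseteq X$ such that all the $u_r$ and $v_r$ lie in the subgroup~$X_0^*$ of~$X^*$. This holds when $R$ is finite. It also holds when $R$ is subcountable and the relations are given by words, or when both $X$ and $R$ are subcountable.

\begin{theorem}
\label{main-presentation}
Let $P=\pres XR$ be a subcountably related presentation of a group~$G$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\B_2P$ is a delooping of~$G$, that is, the map $\B_2P\to\B P$ is an equivalence,
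\item[(ii)] $\pi_2(\B_2P)=0$,
\item[(iii)] the Fox Jacobian~\eqref{fox} is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
The type $\B P$ is the groupoid truncation of $\B_2P$, and it is a delooping of~$G$ by~\cite[Section~5]{cmo}. So (i) says that $\B_2P$ is a groupoid, and by Theorem~\ref{main-complex} we only have to derive it from~(iii). Let $G_0$ be the group presented by $P_0=\pres{X_0}R$.

Consider the type $A\equiv\Sigma(x:X).\Susp(x\in X_0)$. It is a set, since the suspension of a proposition is a set~\cite[Lemma~10.1.13]{hott}. We map it to $\B_2P_0$ by sending the poles to~$\pt$ and the meridian, when $x\in X_0$, to $\mathsf{gen}(x)$. Attaching a cone on $\Susp(x\in X_0)$ amounts to adding a loop at~$\pt$ which agrees with $\mathsf{gen}(x)$ whenever $x\in X_0$. Comparing universal properties, we get
\[
\B_2P\quad\simeq\quad\B_2P_0\sqcup_AX.
\]
Put $D\equiv\B P_0\sqcup_AX$. A map from a set to a groupoid is 0-truncated. By Theorem~\ref{warn}, $D$ is therefore a groupoid and $G_0\to\pi_1D$ is injective. This homomorphism factors through~$G$, so $G_0\to G$ is injective, and so is $\Z[G_0\times R]\to\Z[G\times R]$. Hence the Fox Jacobian of $P_0$ is injective. By Theorem~\ref{main-complex}, $\B_2P_0\simeq\B P_0$, and thus $\B_2P\simeq D$ is a groupoid.
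\end{proof}

Under these conditions, a map from $\B G$ to an \emph{arbitrary} type is the same as a point, a loop for each generator, and an identification for each relation. For instance, a coherent action of~$G$ on a type~$W$ consists of a self-equivalence of~$W$ for each generator and an identification of equivalences for each relation, with no higher datum.

\begin{example}
Let $P$ be subcountably related, with relations of the form $a_ru'_r=b_rv'_r$, where $a_r,b_r:X$ and $u'_r,v'_r$ are positive words of the same length. Suppose that the map $\Z[R]\to\Z[X]$ sending $r$ to $a_r-b_r$ is injective, which is the left cycle-free condition of Adian~\cite{adian}. Word length defines a homomorphism $G\to\Z$, and hence a grading on both sides of~\eqref{fox}. We have
\[
d(g,r)=(g,a_r)-(g,b_r)+\text{terms of higher degree}.
\]
The leading part is injective because $\Z[G]$ is flat. The homogeneous components of a cycle therefore vanish one after the other, and $\B_2P$ is a delooping. This applies to the braid group $\pres{a,b}{aba=bab}$ considered in~\cite{cmo}.
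\end{example}

\begin{example}
For $P=\pres a{a^n=1}$ with $n\geq2$, the chain $(1,r)-(a,r)$ is a nonzero element of the kernel of~\eqref{fox}, so the truncation is needed.
\end{example}

\section{Arbitrary presentations}
\label{sec:topos}
In this section and the next one, we reason externally and classically. We use the standard interpretation of homotopy type theory in Grothendieck $\infty$-toposes~\cite{shulman,ls}, and refer to~\cite{htt} for their theory. We do not assume them to be hypercomplete.

\paragraph{Colimits over semilattices}
Fix an $\infty$-topos~$\E$. Sets and posets are understood internally to its topos of 0-truncated objects. We write $NA$ for the nerve of a poset~$A$, a simplicial object of~$\E$, and $|NA|$ for its colimit.

An inequality between two monotone maps induces a simplicial homotopy between their nerves. Hence $|NA|$ is contractible when $A$ has a least or a greatest element. This also holds when $A$ is inhabited and has binary joins. Indeed, contractibility is a local property, so we may suppose given an element~$a$, and use $x\leq x\vee a\geq a$.

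\begin{lemma}
\label{semilattice}
Let $D$ be a poset with finite joins and let $A$ be a functor from $D$ to sets, with poset of elements $\int A$ and colimit $A_\infty$ in sets. Then $|N\!\int A|\to A_\infty$ is an equivalence.
\end{lemma}
\begin{proof}
Colimits are universal, so we may work over~$A_\infty$ and suppose that $A_\infty=1$. Working locally, we suppose given an element $(e,x)$ of $\int A$. Let $U$ be the poset of the elements above it. We follow the proof of Quillen's Theorem~A~\cite{quillen}, and consider the bisimplicial object of chains
\[
a_0\leq\dots\leq a_k\leq u_0\leq\dots\leq u_l\qquad\text{with }a_i\in\textstyle\int A\text{ and }u_j\in U.
\]
The elements below $u_0$ form a poset with a greatest element. The colimit in~$k$ is therefore~$NU$, and $|NU|$ is contractible.

Writing $a_k=(e',x')$, the elements of~$U$ above $a_k$ correspond to the $e''\geq e\vee e'$ such that $x$ and $x'$ have the same image in~$A(e'')$. They form an upward closed subset of~$D$, which thus has binary joins, and it is inhabited since $A_\infty=1$. The colimit in~$l$ is therefore $N\!\int A$. Comparing the two computations shows that $|N\!\int A|$ is contractible.
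\end{proof}

\begin{theorem}
\label{main-topos}
In every Grothendieck $\infty$-topos, Theorem~\ref{main-complex} holds for all complexes and Theorem~\ref{main-presentation} holds for all presentations.
\end{theorem}
\begin{proof}
A slice of an $\infty$-topos is an $\infty$-topos. By the reductions of Section~\ref{sec:main}, it is thus enough to show that a complex $C$ in~$\E$ satisfying~\eqref{hyp} has a contractible realization. Put $Y=|C|$. Let $D$ be the poset of the subsets of~$J$ which are images of finite sets. It has finite joins. Proposition~\ref{approximation} was proved in type theory and so holds in~$\E$. It says that the complexes $Q_\sigma$, for $\sigma\in D$, are $Y$-trivial and have colimit~$C$.

Complexes in~$\E$ form a 1-category, and realization is a functor to~$\E$ given by finite colimits. Consider the simplicial object of (unpointed) complexes
\[
Q^{(k)}=\coprod_{\sigma_0\leq\dots\leq\sigma_k}Q_{\sigma_0},
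\]
where the sum is indexed by the object $(ND)_k$. By Lemma~\ref{semilattice}, the objects of vertices, edges and faces of~$C$ are the colimits in~$\E$ of those of~$Q^{(\bullet)}$. Since colimits commute, $|C|=\colim_k|Q^{(k)}|$. The fibers of the projections $|Q^{(k)}|\to(ND)_k$ are $Y$-trivial, so these projections induce equivalences on spaces of maps to~$Y$. Passing to the limit in~$k$, we obtain an equivalence
\[
\Map(|ND|,Y)\to\Map(|C|,Y).
\]
Now $|ND|$ is contractible. The identity of $|C|=Y$ thus factors through the terminal object, and $|C|$ is contractible.
\end{proof}

\section{A counterexample in dimension three}
\label{sec:three}
For a presentation $P=\pres XR$, the reduced suspension $\Sigma\B_2P$ is a three-dimensional cell complex. It has one point, a 2-cell for each generator and a 3-cell for each relation. The 3-cells are attached along elements of~$X^*$, exactly as the 2-cells of $\B_2P$ are.

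\begin{theorem}
\label{counterexample}
There is a Grothendieck $\infty$-topos containing a presentation~$P$, with subcountable sets of generators and relations, such that $\Sigma\B_2P$ is connected, has trivial homotopy groups in all degrees, and is not a groupoid.
\end{theorem}

The analogue of Theorem~\ref{main-complex} in dimension three is therefore not provable in homotopy type theory. The usual examples of non-contractible objects with trivial homotopy groups also live on infinite towers of spaces~\cite{dhi},~\cite[Section~6.5.4]{htt}, and the point here is the bound on the dimension. We first construct a family of words with trivial abelianization whose smash powers are all essential. Recall that the wedge of circles indexed by a set~$A$ is~$\Sigma A_+$.

\paragraph{A non-nilpotent map}
The following map is a version of the classical extension of the Hopf map to a Moore space, see~\cite{adamsJ}.

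\begin{lemma}
\label{eta}
There is a pointed map $\bar\eta:\Sigma^3\RP^2\to S^3$ all of whose smash powers are stably essential.
\end{lemma}
\begin{proof}
Restrict the action of $SO(3)=\RP^3$ on $S^2$ to a map $m:\RP^2\times S^2\to S^2$, and let $\bar\eta$ be its Hopf construction. The Hopf line bundle $H$ on $S^2$ is $SU(2)$-equivariant, with $-1$ acting by~$-1$. Hence $m^*H=\ell\otimes H$, where $\ell$ is the nontrivial complex line bundle on~$\RP^2$. In complex K-theory, the component of $m^*(H-1)$ on $\RP^2\wedge S^2$ is thus $(\ell-1)(H-1)$. Since $\ell-1$ generates $\tilde K^0(\RP^2)=\Z/2$, Bott periodicity shows that $\bar\eta$ pulls back the generator of $\tilde K^1(S^3)$ to the generator of $\tilde K^1(\Sigma^3\RP^2)=\Z/2$. Therefore $\bar\eta$ is nonzero in K-theory modulo~2. This theory is the Morava K-theory $K(1)$, which has a K\"unneth isomorphism over a graded field. All the smash powers of~$\bar\eta$ are thus nonzero in it.
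\end{proof}

\begin{lemma}
\label{word}
There are a finite poset~$O$, a presheaf $A$ of finite sets on~$O$, and a global section $w$ of the commutator subgroup $[A^*,A^*]$, with the following property. View $w$ as a map $S^1\to\Sigma A_+$ of presheaves of pointed spaces. For every $n\geq1$, its $n$-th external smash power is stably essential as a map of presheaves on~$O^n$.
\end{lemma}
\begin{proof}
Let $L$ be a finite ordered simplicial complex triangulating $\Sigma^2\RP^2$. Let $M$ be the simplicial set $\Delta^2/\partial\Delta^2$, and $M^*$ the simplicial group which is free on~$M$ in each degree. By Milnor's theorem~\cite{milnor}, the canonical map $|M^*|\to\Omega\Sigma|M|_+$ is an equivalence.

Compose $\bar\eta$ with a section of the projection $\Sigma|M|_+\to S^3$ and take the adjoint. This gives a pointed map $|L|\to|M^*|$. Its composite with $|M^*|\to|\Z[M]|\simeq\Z\times\K(\Z,2)$ is null, since $L$ is connected and $H^2(L;\Z)=0$. The map $M^*\to\Z[M]$ is a Kan fibration, and its fiber is the Kan complex $[M^*,M^*]$. Our map is therefore homotopic to the realization of a simplicial map $w:L\to[M^*,M^*]$.

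Let $O$ be the poset of simplices of~$L$, and put $A(o)=M_{\dim o}$, with face maps as restrictions. The elements $w(o)$ form a global section of $[A^*,A^*]$. Take the homotopy colimit over $O^{\mathrm{op}}$ of $w:S^1\to\Sigma A_+$, and compose with the canonical map from the colimit of~$A$ to~$|M|$. The result is the map $\Sigma|L|_+\to\Sigma|M|_+$ adjoint to~$|w|$. Composing it with a section of $\Sigma|L|_+\to\Sigma|L|$ and with the projection to~$S^3$ gives back~$\bar\eta$. Colimits turn external smash powers into smash powers, and we conclude by Lemma~\ref{eta}.
\end{proof}

\paragraph{The topos}
Let $\mathcal L_n$ be the lattice of downward closed subsets of~$O^n$. The projections induce inclusions $\mathcal L_n\subseteq\mathcal L_{n+1}$, whose union is a distributive lattice~$\mathcal L$. Let $\E$ be the $\infty$-topos of sheaves on~$\mathcal L$ for finite covers. Sheaves on $\mathcal L_n$ are presheaves on~$O^n$, and we write $p_n^*$ for their inverse image in~$\E$.

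The sheaf condition only involves finite limits, so filtered colimits of sheaves are computed objectwise. In particular, the global sections functor $\Gamma$ of~$\E$ preserves filtered colimits. Moreover, given a presheaf $\Phi$ on $O^n$ with pullbacks $\Phi_m$ to~$O^m$, the formula $U\mapsto\colim_m\Phi_m(U)$ defines a sheaf on~$\mathcal L$, which is $p_n^*\Phi$. Hence
\begin{equation}
\label{continuity}
\Gamma(p_n^*\Phi)=\colim_{m\geq n}\Gamma(O^m,\Phi_m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{counterexample}]
Let $A_i$ and $w_i$ be the inverse images in~$\E$ of $A$ and $w$ along the $i$-th coordinate. Put $X_n=A_1\times\dots\times A_n$, so that $X_0=1$. For $x\in X_n$, let $\psi_n(x)\in X_{n+1}^*$ be obtained from $w_{n+1}$ by replacing each letter~$a$ with $(x,a)$. We consider
\[
P=\Bigl\langle\,\coprod_nX_n\ \Bigm|\ x=\psi_n(x)\quad(n\in\N,\ x\in X_n)\Bigr\rangle.
\]
The presheaf $A$ is a quotient of a finite sum of representables, and these are subterminal. The sets of generators and relations are thus subcountable. The type $\B_2P$ is the reduced mapping telescope of the maps $\psi_n:\Sigma(X_n)_+\to\Sigma(X_{n+1})_+$, so that
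\[
\Sigma\B_2P=\colim_n\Sigma^2(X_n)_+.
\]
This object is connected. The $n$-th transition map comes from a map of presheaves on~$O^{n+1}$. At each element of this poset, it is a map between wedges of 2-spheres which is zero in reduced homology, because $w$ lies in the commutator subgroup. It is thus objectwise null-homotopic and induces zero on homotopy sheaves. Inverse images and sequential colimits preserve homotopy sheaves, so all those of $\Sigma\B_2P$ vanish.

If $\Sigma\B_2P$ were a groupoid, it would be contractible, and the map $S^2=\Sigma^2(X_0)_+\to\Sigma\B_2P$ would be null. Both $\Omega^2$ and $\Gamma$ preserve sequential colimits. By~\eqref{continuity}, the composite $S^2\to\Sigma^2(X_n)_+$ would then be null as a map of presheaves on~$O^m$, for some $m\geq n$. Composing with further transition maps, we may take $m=n\geq1$. But $\psi_k$ is the smash product of the identity of $(X_k)_+$ with~$w_{k+1}$. Stably, the composite is therefore a shift of the $n$-th external smash power of~$w$, which contradicts Lemma~\ref{word}.
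\end{proof}

\section{Future works}
\label{sec:future}
We have characterized the presentations whose delooping needs no truncation, inside type theory when they are subcountably related, and in all Grothendieck $\infty$-toposes in general. It remains open whether the general case has a proof in the type theory of~\cite{hott}. Proposition~\ref{approximation} reduces this to a single statement: the colimit of a diagram of $Y$-trivial complexes indexed by a join-semilattice is $Y$-trivial. Our proof of it uses simplicial objects, which we do not know how to handle internally.

Theorem~\ref{counterexample} also bears on the higher polygraphs proposed in~\cite{cmo}. From dimension three on, the vanishing of homotopy groups does not in general ensure that a cellular resolution is a delooping, and one needs finiteness or explicit contractions. Convergent rewriting systems are a natural source of such contractions. Finally, none of the present results has been formalized, and the finite combinatorics of Section~\ref{sec:finite} would be the main part of this task.

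\begin{thebibliography}{99}
\bibitem{adams} J.~F. Adams. A new proof of a theorem of W.~H. Cockcroft. \emph{J. London Math. Soc.}, 30:482--488, 1955.
\bibitem{adamsJ} J.~F. Adams. On the groups $J(X)$, IV. \emph{Topology}, 5:21--71, 1966.
\bibitem{adian} S.~I. Adian. Defining relations and algorithmic problems for groups and semigroups. \emph{Proc. Steklov Inst. Math.}, 85, 1966.
\bibitem{bm} L.~Bartholdi and R.~Mikhailov. Finite chains of two-complexes and acyclic covers. arXiv:2610.10074, 2026.
\bibitem{bjr} U.~Buchholtz, T.~de~Jong and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. arXiv:2401.14106, 2024.
\bibitem{cmo} C.~Champin, S.~Mimram and \'E.~Oleon. Delooping presented groups in homotopy type theory. arXiv:2405.03264, 2024.
\bibitem{dhi} D.~Dugger, S.~Hollander and D.~Isaksen. Hypercovers and simplicial presheaves. \emph{Math. Proc. Cambridge Philos. Soc.}, 136:9--51, 2004.
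\bibitem{howie} J.~Howie. On pairs of 2-complexes and systems of equations over groups. \emph{J. Reine Angew. Math.}, 324:165--174, 1981.
\bibitem{kvr} N.~Kraus and J.~von Raumer. A rewriting coherence theorem with applications in homotopy type theory. arXiv:2107.01594, 2021.
\bibitem{lf} D.~Licata and E.~Finster. Eilenberg-MacLane spaces in homotopy type theory. In \emph{CSL-LICS}, 2014.
\bibitem{ls} P.~L. Lumsdaine and M.~Shulman. Semantics of higher inductive types. \emph{Math. Proc. Cambridge Philos. Soc.}, 169:159--208, 2020.
\bibitem{htt} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.
\bibitem{milnor} J.~Milnor. On the construction $FK$. In J.~F. Adams, \emph{Algebraic Topology: A Student's Guide}. Cambridge University Press, 1972.
\bibitem{hypercubical} S.~Mimram and \'E.~Oleon. Hypercubical manifolds in homotopy type theory. arXiv:2506.19402, 2025.
\bibitem{mrr} R.~Mines, F.~Richman and W.~Ruitenburg. \emph{A Course in Constructive Algebra}. Springer, 1988.
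\bibitem{quillen} D.~Quillen. Higher algebraic K-theory I. In \emph{Lecture Notes in Math.}, 341. Springer, 1973.
\bibitem{rss} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.}, 16(1), 2020.
\bibitem{shulman} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.
\bibitem{sdr} K.~Sojakova, F.~van Doorn and E.~Rijke. Sequential colimits in homotopy type theory. In \emph{LICS}, 2020.
\bibitem{stallings} J.~Stallings. Topology of finite graphs. \emph{Invent. Math.}, 71:551--565, 1983.
\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.
\bibitem{warn} D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339, 2024.
\end{thebibliography}

\end{document}
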